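\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Rat}{\mathrm{Rat}_+}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\T}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Smoothness of the devil's coliseum]{Smoothness of the Devil's Coliseum and of the\\ Complex Takagi Functions in Random Complex Dynamics}
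\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random iteration of finitely many rational maps, the probability $T$ of tending to a minimal set, and the derivatives of $T$ with respect to the probability parameters (the complex Takagi functions). For hyperbolic systems with the separating condition, these functions are never Lipschitz. We show that overlaps typically make them smooth. Near any mean stable system, almost every system of $m$ equally likely maps has $T$ and all Takagi functions of class $C^r$, with $r$ of order $\log m$. No hyperbolicity or transversality is assumed. For polynomials the order $\log m$ is optimal, and for every $r$ the finitely generated systems with $T\in C^r$ are dense among all random polynomial systems. For transversal hyperbolic families we find the exact Sobolev exponent of these functions. In particular, as functions of the point and the maps, they have square integrable first derivatives if and only if $\sum_ip_i^2\deg f_i<1$.
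\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This paper is concerned with the regularity of the limit states of random dynamical systems of rational maps on the Riemann sphere $\Chat$. Random complex dynamics goes back to Fornaess and Sibony \cite{FS}, and the related theory of rational semigroups to Hinkkanen and Martin \cite{HM}. Sumi's cooperation principle \cite{S11,S13} says that a generic random polynomial system is, on average, not chaotic: its transition operator is well behaved on the H\"older space $C^\alpha(\Chat)$ for small $\alpha>0$. Chaos may persist for larger $\alpha$, and Sumi proposed to study the resulting gradation between chaos and order \cite[Remark 1.11]{S13}. Jaerisch and Sumi \cite{JS} did so for hyperbolic systems with the separating condition, and found that chaos always reappears at some $\alpha<1$. We show that this conclusion is reversed for typical systems with many generators.

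Let $\Rat$ be the space of rational maps of degree at least two, and let $\Pol\subset\Rat$ be the subspace of polynomials. A \emph{system} is a compactly supported probability measure $\tau$ on $\Rat$, according to which a map is drawn independently at every step. As in \cite{S13}, systems converge if they converge weakly and their supports converge in the Hausdorff metric. Let $G$ be the semigroup generated by $\supp\tau$, with Fatou set $F(G)$ and Julia set $J(G)$. A \emph{minimal set} is a minimal non-empty compact set which is forward invariant under $G$.

We call an open set $W$ with $\overline W\ne\Chat$ a \emph{trap} if $g(\overline W)\subset W$ for all $g\in\supp\tau$. The system is \emph{mean stable} if there is a trap $W$ into which every point is mapped by some element of $G$. This is equivalent to Sumi's definition (see Section \ref{s:prelim}). Mean stable systems are open and dense among polynomial systems \cite[Theorem 1.5]{S13}. We always choose the coordinate so that $\infty\in W$. For polynomials this is achieved by enlarging $W$.

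Now let $\tau=\sum_{i=1}^mp_i\delta_{f_i}$ with all $p_i>0$, and put $I=\{1,\dots,m\}$. For $w\in I^n$ we write $f_w=f_{w_n}\circ\dots\circ f_{w_1}$ and $p_w=p_{w_1}\cdots p_{w_n}$. The transition operator is $M\phi=\sum_ip_i\,\phi\circ f_i$. Given a minimal set $L$, let $T(z)=T_p(z)$ be the probability that the random orbit of $z$ tends to $L$. Then $MT=T$. For polynomials and $L=\{\infty\}$, the function $T$ is known as the devil's coliseum. If $\tau$ is mean stable, then $T$ is H\"older continuous, locally constant on $F(G)$ and real analytic in $p$ \cite[Theorems 1.2, 1.9, 1.13]{S13}. Following \cite{JS}, we set $p_m=1-\sum_{i<m}p_i$ and
\[
C_\n=\frac{\partial^{|\n|}T_p}{\partial p_1^{n_1}\cdots\partial p_{m-1}^{n_{m-1}}},\qquad
\T=\operatorname{span}\{C_\n:\n\in\N_0^{m-1}\}.
\]
Thus $\T$ contains $T$ and the complex Takagi functions of all orders. An element $\sum\beta_\n C_\n$ is \emph{non-trivial} if some $\beta_\n$ is non-zero. Minimal sets of mean stable systems persist under perturbation of the maps, so the elements of $\T$ can also be regarded as functions of the maps. We denote by $H^s$ the $L^2$-Sobolev space of order $s$.

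Our first main result requires only mean stability.

\begin{thm}\label{t:smooth}
For every mean stable system $\tau$ there exist an open neighbourhood $\U$ of $\tau$ and a constant $a>0$ with the following property. Let $g_1,\dots,g_m\in\Rat$, let $p$ be a positive probability vector, and let $r\ge0$ be an integer with
\[
r+2\le a\log\frac1{\max_ip_i}.
\]
For $c\in\C^m$ put $f_i=g_i+c_i$, and let $\Omega=\{c:\sum_ip_i\delta_{f_i}\in\U\}$. Then for Lebesgue almost every $c\in\Omega$ the following hold.
\begin{enumerate}
\item For every minimal set, the map $q\mapsto T_q\in C^r(\Chat)$ is real analytic near $p$. In particular, $\T\subset C^r(\Chat)$.
\item For every $\phi\in C^\infty(\Chat)$ we have $\sup_n\|M^n\phi\|_{C^r}<\infty$.
\end{enumerate}
Moreover, every $C\in\T$, as a function of $(c,z)$, is of class $H^{r+1}$ near every point of $\Omega\times\Chat$.
\end{thm}

Under the hypotheses of \cite{JS}, by contrast, no non-trivial $C\in\T$ is Lipschitz, and $\|M^n\phi\|_{C^\alpha}\to\infty$ for some smooth $\phi$ and some $\alpha<1$ \cite[Theorems 1.4, 1.5]{JS}. The last assertion of Theorem \ref{t:smooth} gives weak derivatives with respect to the maps themselves. The perturbation theory used in \cite{S13} does not apply to such variations.

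The second result bounds the smoothness from above, without any dynamical hypothesis. Let $\alpha(T)$ be the supremum of all $\alpha$ with $T\in C^\alpha(\Chat)$. Here $\alpha>1$ is allowed, and $\alpha(T)=0$ if $T$ is not H\"older continuous.

\begin{thm}\label{t:upper}
Let $f_1,\dots,f_m\in\Pol$, let $p$ be a positive probability vector, and let $L$ be a minimal set such that $T$ is not constant. Then
\[
\alpha(T)\le\max_{i\in I}\frac{\log(1/p_i)}{\log\deg f_i}.
\]
\end{thm}

The two theorems together determine the order of magnitude of $\alpha(T)$.

\begin{cor}\label{c:log}
Let $\tau$ be a mean stable polynomial system with at least two minimal sets. Suppose that the law of the constant term, given the other coefficients, is absolutely continuous. Draw $f_1,f_2,\dots$ independently from $\tau$, and let $T^{(m)}$ be the probability of tending to $\infty$ for $\frac1m\sum_{i\le m}\delta_{f_i}$. Then there is $a>0$ such that almost surely, for all large $m$,
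\[
a\log m-3\le\alpha(T^{(m)})\le\frac{\log m}{\log2}.
\]
\end{cor}

We also obtain the cooperation principle in every finite order of smoothness.

\begin{cor}\label{c:dense}
For every $r\in\N$, the finitely supported mean stable systems which satisfy (1) and (2) of Theorem \ref{t:smooth} are dense in the space of all polynomial systems.
\end{cor}

Next we locate the transition from singular to differentiable limit states. Recall that $G$ is \emph{hyperbolic} if the closure $P(G)$ of the set of critical values of its elements lies in $F(G)$. In this case the pressure
\begin{equation}\label{e:pressure}
P(s)=\lim_{n\to\infty}\frac1n\log Z_n(s,y),\qquad
Z_n(s,y)=\sum_{w\in I^n}p_w^2\sum_{f_w(z)=y}|f_w'(z)|^{2s-2},
\end{equation}
exists, uniformly in $y\in J(G)$, and is independent of $y$. This is the thermodynamic formalism of the associated expanding skew product; see \cite{S05}. The function $P$ is strictly increasing and has a unique zero $s_*$. In terms of the free energy function $t$ of \cite[Section 6]{JS}, we have $s_*=1-t(2)/2$. Note that
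\begin{equation}\label{e:Z1}
Z_n(1,y)=\Big(\sum_{i\in I}p_i^2\deg f_i\Big)^n.
\end{equation}

Suppose that the maps $f_i=f_{\lambda,i}$ depend holomorphically on $\lambda$ in a ball of $\C^N$ and generate hyperbolic semigroups $G_\lambda$. For $\omega\in I^\N$ let $J_\omega$ be the set of $z$ such that $f_{\omega|n}(z)\in J(G_\lambda)$ for all $n$. For $z\in J_\omega$ put
\[
a_\omega(\lambda,z)=\lim_{n\to\infty}\frac{\partial_\lambda f_{\omega|n}(z)}{f_{\omega|n}'(z)}\in\C^N.
\]
Thus $-a_\omega$ is the velocity of $z$ under the holomorphic motion of $J_\omega$. We call the family \emph{transversal} if $a_\omega(\lambda,z)\ne a_\upsilon(\lambda,z)$ whenever $z\in J_\omega\cap J_\upsilon$ and $\omega_1\ne\upsilon_1$. This is a form of the analytic transversality condition of Sumi and Urba\'nski \cite{SU}. It is vacuous under the separating condition, which asks that the sets $f_i^{-1}(J(G))$ be pairwise disjoint. It also allows arbitrarily heavy overlaps (Proposition \ref{p:trans}).

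\begin{thm}\label{t:exact}
Consider a transversal family of hyperbolic mean stable systems with at least two minimal sets, and fix $p$. Let $C\in\T$ be non-trivial, regarded as a function of $(\lambda,z)$, and let $\lambda_0$ be a parameter.
\begin{enumerate}
\item If $s<s_*(\lambda_0)$, then $C\in H^s(B\times\Chat)$ for some neighbourhood $B$ of $\lambda_0$.
\item If $s>s_*(\lambda_0)$ and $z_0\in J(G_{\lambda_0})$, then $C$ is not of class $H^s$ in any neighbourhood of $(\lambda_0,z_0)$.
\item For $z_0\in J(G_{\lambda_0})$, the function $C$ is of class $H^1$ near $(\lambda_0,z_0)$ if and only if
\[
\sum_{i\in I}p_i^2\deg f_i<1.
\]
\end{enumerate}
\end{thm}

The criterion in (3) depends on the maps only through their degrees. For individual systems we deduce the following.

\begin{cor}\label{c:indiv}
Under the assumptions of Theorem \ref{t:exact}, the following hold.
\begin{enumerate}
\item For almost every $\lambda$ we have $\T\subset H^s(\Chat)$ for all $s<s_*(\lambda)$. In particular, if $\sum p_i^2\deg f_i<1$, then every element of $\T$ has finite Dirichlet integral.
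\item For a residual set of $\lambda$, no $C_\n$ is of class $H^s$ near any point of $J(G_\lambda)$ when $s>s_*(\lambda)$. The same holds for $s=1$ if $\sum p_i^2\deg f_i\ge1$.
\end{enumerate}
\end{cor}

\begin{rem}
For monomials, $T$ is the distribution function of a self-similar measure in the variable $\log|z|$. Typical smoothness of such measures is well studied, and Theorem \ref{t:exact}(1) is an analogue of the estimates of Peres and Schlag \cite{PS}. Bourgain \cite{Bo} and Benoist and Quint \cite{BQ} constructed finitely supported random matrix products with $C^r$ stationary densities, using spectral gaps for suitably chosen group elements. Theorem \ref{t:smooth} concerns almost every choice of maps, and it allows critical points in the Julia set. To our knowledge, the regularity previously known for general finitely generated mean stable systems was H\"older continuity with some small exponent.
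\end{rem}

\begin{rem}
The null set in Theorem \ref{t:smooth} cannot be removed, and the bound in Theorem \ref{t:upper} is attained (Example \ref{x:mono}). We do not determine the best constant $a$. We also do not know whether Corollary \ref{c:indiv}(2) holds for almost every $\lambda$.
\end{rem}

The key idea is to treat the parameters as additional space variables. For fixed maps, $M$ can multiply a derivative of order $k$ by a factor which is exponential in $k$. On functions of $(c,z)$, however, the $i$-th map creates oscillation in its own variable $c_i$, and a frequency vector can have only a few dominant coordinates. We deduce that, for a suitable Sobolev norm of order $k+1$, the norm of $M$ is bounded \emph{independently of $k$} as long as $k$ is at most a constant times $\log(1/\max p_i)$ (Proposition \ref{p:key}). Critical points are handled by the conformal invariance of the Dirichlet integral. Interpolation with the exponential rate of absorption in the trap then gives Theorem \ref{t:smooth}. For Theorem \ref{t:exact}, we show that the functions $T\circ f_i$ have disjoint wave front sets in the variables $(\lambda,z)$, so that the separating condition is restored in the cotangent bundle. Sobolev estimates obtained from the dynamics on covectors go back to work such as \cite{AGT}, and the bootstrap in Section \ref{s:exact} is modelled on radial point estimates \cite[Appendix E]{DZ}.

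Section \ref{s:ex} contains examples, and Section \ref{s:prelim} the facts we need on mean stable systems. The main estimate is proved in Section \ref{s:est}, and Theorem \ref{t:smooth} in Section \ref{s:smooth}. In Section \ref{s:upper} we prove Theorem \ref{t:upper} and Corollaries \ref{c:log} and \ref{c:dense}. In Section \ref{s:exact} we prove Theorem \ref{t:exact} and Corollary \ref{c:indiv}.

\section{Examples}\label{s:ex}

\begin{example}
Let $\tau$ be the law of $z^2+c$, with $c$ uniform in $\{|c|\le\rho\}$ and $0<\rho<1/4$. Then $W=\{|z|<1/2\}\cup\{|z|>2\}$ is a trap, and each of its two components contains a minimal set. Every point can be mapped off the unit circle in one step, and then into $W$ by iterating $z^2$. So $\tau$ is mean stable. By Corollary \ref{c:log}, the devil's coliseum of $m$ random quadratic polynomials from this disc has, up to a constant factor, $\log m$ derivatives.
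\end{example}

\begin{example}
Let $g\in\Pol$ have an attracting cycle in $\C$ and a critical point in its Julia set. Let $\tau$ be the law of $g+c$, with $c$ uniform in $\{|c|\le\rho\}$. For small $\rho$ there are at least two minimal sets, and by \cite[Theorem 1.8]{S13} the system is mean stable for all but countably many such $\rho$. Corollary \ref{c:log} applies, although $G$ is not hyperbolic.
\end{example}

\begin{example}\label{x:mono}
Take the maps $e^{j/m}z^2$, $0\le j<m$, with equal weights, and $L=\{\infty\}$. As $m\to\infty$ these systems converge to a mean stable one. Here $T(z)$ is the probability that $Y>-m\log|z|$, where $Y=\sum_{n\ge1}j_n2^{-n}$ and the digits $j_n$ are independent and uniform. If $m\ge3$ is odd, then at all points $2\pi2^k$ the characteristic function of $Y$ has the same non-zero modulus
\[
\prod_{l\ge1}\Big|\frac{\sin(\pi m2^{-l})}{m\sin(\pi2^{-l})}\Big|.
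\]
Hence $T$ is not Lipschitz. If $m=2^l$, then $Y$ is a sum of $l$ independent variables which are uniform on intervals, and $\alpha(T)=l$. This is the bound of Theorem \ref{t:upper}.
\end{example}

The following criterion is the counterpart of the familiar condition that the contraction ratios of an iterated function system be less than $1/2$ \cite{So}.

\begin{prop}\label{p:trans}
Suppose that the parameters of a hyperbolic family include independent additive constants $c_1,\dots,c_m$ in $f_1,\dots,f_m$, and that $|f_i'|>2$ on $f_i^{-1}(J(G))$ for all $i$. Then the family is transversal.
\end{prop}

\begin{proof}
Let $e_i$ be the standard basis of $\C^m$. The $c$-component of $a_\omega$ is $\sum_{n\ge1}e_{\omega_n}/f'_{\omega|n}(z)$. The terms with $n\ge2$ have total $\ell^1$-norm less than $|f'_{\omega_1}(z)|^{-1}$. If $\omega_1\ne\upsilon_1$, the difference of the first terms of $a_\omega$ and $a_\upsilon$ has $\ell^1$-norm $|f'_{\omega_1}(z)|^{-1}+|f'_{\upsilon_1}(z)|^{-1}$, so the other terms cannot cancel it.
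\end{proof}

Every hyperbolic system satisfies this derivative condition once its generators are replaced by the maps $f_w$, $w\in I^n$, with $n$ large. The replacement changes neither $T$ nor $s_*$.

\begin{example}
Let $d\ge3$ and $f_i(z)=b_iz^d$, where $0.9\le|b_i|\le1.1$ and $|b_1|\ne|b_2|$. The complement of $X=\{0.9\le|z|\le1.1\}$ is a trap containing the critical values, and $|f_i'|>2$ on $f_i^{-1}(X)$. Since $f_1$ and $f_2$ have disjoint Julia sets, the system is mean stable. So Theorem \ref{t:exact} applies to a neighbourhood of $(f_i)$ in the space of all $m$-tuples of polynomials of degree $d$. With equal weights, the criterion in (3) reads $m>d$. At the monomial tuple we have $s_*=\frac12(1+\log m/\log d)$.
\end{example}

\section{Preliminaries}\label{s:prelim}

By Montel's theorem the closure of a trap lies in $F(G)$. In particular, the union of two traps is a trap. The definition of mean stability in \cite{S13} uses an open set $U$ with $\overline U\subset F(G)$ such that, for some $n$, all compositions of $n$ maps from $\supp\tau$ send $\overline U$ into $U$. Such a set is contained in a trap. Indeed, put $U_n=U$. For $j=n-1,\dots,1$ choose an open set $U_j\Subset F(G)$ which contains all $j$-step images of $\overline U$ and whose closure is sent into $U_{j+1}$ by every map in $\supp\tau$. Then $\bigcup_jU_j$ is a trap.

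Let $\tau$ be mean stable with trap $W\ni\infty$. The images of $\overline W$ lie in a compact subset of $W$. After shrinking $W$, we may therefore assume that it has finitely many components, with pairwise disjoint closures. Put
\[
X=\Chat\setminus W.
\]
This is a compact subset of $\C$.

\begin{lem}\label{l:unif}
There exist an open neighbourhood $\U$ of $\tau$ and constants $d,\Lambda,K\ge1$ and $\theta\in(0,1)$ such that the following hold for every $\tau'\in\U$.
\begin{enumerate}
\item Every $g\in\supp\tau'$ satisfies $g(\overline W)\subset W$, $\deg g\le d$, and $|g'|\le\Lambda$ on $g^{-1}(X)\subset X$.
\item For every starting point, the random orbit lies in $X$ at time $n$ with probability at most $K\theta^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) holds for all $g$ in a compact neighbourhood of $\supp\tau$. Let $h:\Chat\to[0,1]$ be continuous and positive exactly on $W$, and let $M_\tau$ be the transition operator of $\tau$. The open sets $\{M_\tau^nh>0\}$ increase and cover $\Chat$, so $M_\tau^{n_0}h>0$ everywhere for some $n_0$. As $\tau'\to\tau$, we have $M_{\tau'}^{n_0}h\to M_\tau^{n_0}h$ uniformly. So the probability of entering $W$ within $n_0$ steps is bounded below, uniformly in the starting point and in $\tau'$ near $\tau$. This gives (2).
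\end{proof}

For $q\in\C^m$ put $M_q\phi=\sum_iq_i\,\phi\circ f_i$. Fix $\delta\in(0,1)$ such that $\theta_1:=(1+\delta)\theta<1$. If $\sum p_i\delta_{f_i}\in\U$ and $\psi$ vanishes on $W$, then Lemma \ref{l:unif} gives
\begin{equation}\label{e:sup}
\|M_q^n\psi\|_\infty\le K\theta_1^n\|\psi\|_\infty\qquad\text{whenever }|q_i|\le(1+\delta)p_i\text{ for all }i.
\end{equation}

\begin{lem}\label{l:series}
Let $\sum p_i\delta_{f_i}\in\U$ and let $L$ be a minimal set. There is a holomorphic map $q\mapsto\phi_q$, from a neighbourhood of $p$ in $\{q\in\C^m:\sum q_i=1\}$ to a finite-dimensional subspace of $C^\infty(\Chat)$, such that $\psi_q=M_q\phi_q-\phi_q$ vanishes on $W$ and, for real $q$,
\begin{equation}\label{e:series}
T_q=\phi_q+\sum_{n\ge0}M_q^n\psi_q.
\end{equation}
The same $\phi_q$ serves for all tuples near $(f_i)$, with $L$ replaced by its continuation.
\end{lem}

\begin{proof}
Each $f_i$ maps the closure of each component of $W$ into a component of $W$. This defines a finite Markov chain on the components, which does not change under small perturbations of the maps. By the Schwarz--Pick lemma, the $f_i$ contract the hyperbolic metric of $W$ uniformly on the compact set $\bigcup_if_i(\overline W)$. So two points of the same component approach each other along every sequence of maps.

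The union of the components in a closed irreducible class of the chain contains a minimal set. That set meets every component of the class, and hence attracts every orbit which enters the class. Since every minimal set meets some closed class, minimal sets correspond bijectively to closed irreducible classes. On each component of $W$, the function $T_q$ is therefore the probability of absorption in the class of $L$, which is a rational function of $q$.

Extend these values to a function $\phi_q$ on $\Chat$ by fixed cut-off functions. For real $q$ the difference $T_q-\phi_q$ vanishes on $W$. Hence so does $\psi_q$, and $M_q^n\phi_q\to T_q$ by \eqref{e:sup}. This proves \eqref{e:series}. For complex $q$, the function $\psi_q$ vanishes on $W$ by analytic continuation.
\end{proof}

\section{The Transition Operator in Families and Estimates}\label{s:est}

In this section we let the transition operator act on functions of $(c,z)$. We write $\|\cdot\|$ for the $L^2$-norm, $\widehat v$ for the unitary Fourier transform, and $\partial=\partial/\partial z$. Fix an integer $k\ge1$. For $v\in C_c^\infty(\C)$ and $t,\varepsilon>0$ define
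\begin{equation}\label{e:N}
N_{t,\varepsilon}(v)^2=\int_\C|\xi|^2(t^2+\varepsilon^2|\xi|^2)^k|\widehat v(\xi)|^2\,d\xi
=4\sum_{j=0}^k\binom kjt^{2k-2j}(2\varepsilon)^{2j}\|\partial^{j+1}v\|^2.
\end{equation}
The factor $|\xi|^2$ is what allows critical points in the next lemma.

\begin{lem}\label{l:comp}
Let $g\in\Rat$ have degree at most $d$. Let $Y\subset\C$ be compact, and suppose that $g^{-1}(Y)\subset\C$ and $|g'|\le\Lambda$ on $g^{-1}(Y)$. For every $\varepsilon>0$ there is $t_0\ge1$ such that
\[
N_{t,\varepsilon}(v\circ g)^2\le3d\,N_{t,\Lambda\varepsilon}(v)^2
\]
for all $t\ge t_0$ and all smooth $v$ supported in $Y$.
\end{lem}

\begin{proof}
A change of variables gives $\|\partial(v\circ g)\|^2=\deg g\cdot\|\partial v\|^2$. By the Poincar\'e inequality and Rellich's theorem, $h\mapsto h\circ g$ is therefore a compact operator from the $H^1$-functions supported in $Y$ to $L^2$. For $1\le j\le k$ we have
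\[
\partial^{j+1}(v\circ g)=(g')^{j+1}\,(\partial^{j+1}v)\circ g+R_jv,\qquad
R_jv=\sum_{l=1}^jb_{jl}\,(\partial^lv)\circ g,
\]
where the $b_{jl}$ are bounded on $g^{-1}(Y)$. The squared norm of the first term is at most $d\Lambda^{2j}\|\partial^{j+1}v\|^2$. The operator $R_j$ is compact from the $H^{j+1}$-functions supported in $Y$ to $L^2$. By Ehrling's lemma, $\|R_jv\|\le\gamma\|\partial^{j+1}v\|+K_\gamma\|\partial v\|$ for every $\gamma>0$. Hence
\[
\|\partial^{j+1}(v\circ g)\|^2\le2d\Lambda^{2j}\|\partial^{j+1}v\|^2+K_1\|\partial v\|^2\qquad(1\le j\le k).
\]
Inserting this in \eqref{e:N}, we get for $t\ge1$
\[
N_{t,\varepsilon}(v\circ g)^2\le2d\,N_{t,\Lambda\varepsilon}(v)^2+K_2t^{2k-2}\|\partial v\|^2.
\]
Since $N_{t,\Lambda\varepsilon}(v)^2\ge4t^{2k}\|\partial v\|^2$, the lemma follows for large $t$.
\end{proof}

Let $\U$ be as in Lemma \ref{l:unif}, and let $g_i$, $p$ and $\Omega$ be as in Theorem \ref{t:smooth}. Fix a closed ball $B$ in the open set $\Omega$. Let $\mathcal D$ be the space of smooth functions on $\C^m\times\Chat$ supported in $B\times X$. It is preserved by the operators
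\[
(\MM_qu)(c,z)=\sum_{i\in I}q_i\,u(c,g_i(z)+c_i),\qquad q\in\C^m.
\]
Put $\varepsilon^2=1/(2\Lambda^2)$ and $Y_i=\bigcup_{c\in B}(X-c_i)$. By Lemma \ref{l:unif}(1), Lemma \ref{l:comp} applies to each pair $(g_i,Y_i)$. Fix a number $t_0$ which works for all $i$. With $\zeta\in\C^m$ dual to $c$ and $\xi\in\C$ dual to $z$, define
\[
\|u\|_*^2=\iint|\xi|^2\big(t_0^2+|\zeta|^2+\varepsilon^2|\xi|^2\big)^k|\widehat u(\zeta,\xi)|^2\,d\xi\,d\zeta,\qquad u\in\mathcal D.
\]
We now prove the key estimate. Its constant does not depend on $k$.

\begin{prop}\label{p:key}
Suppose that $(20\Lambda^2)^k\max_ip_i\le1$ and that $|q_i|\le2p_i$ for all $i$. Then
\[
\|\MM_qu\|_*\le6\sqrt d\,\|u\|_*\qquad\text{for all }u\in\mathcal D.
\]
\end{prop}

\begin{proof}
Let $v_{i,\zeta}(y)$ be the Fourier transform of $u(c,y+c_i)$ with respect to $c$. It is a smooth function of $y$ supported in $Y_i$, and
\[
\widehat{v_{i,\zeta}}(\xi)=\widehat u(\zeta-\xi e_i,\xi).
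\]
The Fourier transform of $\MM_qu$ with respect to $c$ is $\sum_iq_i\,v_{i,\zeta}\circ g_i$. We apply the triangle inequality and Lemma \ref{l:comp} for each $\zeta$, with $t^2=t_0^2+|\zeta|^2$. This gives
\begin{equation}\label{e:tri}
\|\MM_qu\|_*^2\le3d\int\Big(\sum_i|q_i|\,N_{t,\Lambda\varepsilon}(v_{i,\zeta})\Big)^2d\zeta.
\end{equation}
We have to compare the two weights
\[
A=t_0^2+|\zeta|^2+\tfrac12|\xi|^2,\qquad A_i=t_0^2+|\zeta-\xi e_i|^2+\varepsilon^2|\xi|^2.
\]
Since $|\zeta|^2\le2|\zeta-\xi e_i|^2+2|\xi|^2$, we always have $A\le5\Lambda^2A_i$. Call $i$ \emph{dominant} for $\zeta$ if $|\zeta_i|^2>|\zeta|^2/(4k)$. There are fewer than $4k$ dominant indices. If $i$ is not dominant, then for every $\xi$,
\[
|\zeta-\xi e_i|^2\ge|\zeta|^2-2|\zeta_i||\xi|+|\xi|^2\ge|\zeta|^2-2|\zeta_i|^2+\tfrac12|\xi|^2
\ge\Big(1-\frac1{2k}\Big)|\zeta|^2+\tfrac12|\xi|^2.
\]
In this case $A^k\le(1-\frac1{2k})^{-k}A_i^k\le2A_i^k$.

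Put $\rho_i(\zeta)=(5\Lambda^2)^k$ if $i$ is dominant and $\rho_i(\zeta)=2$ otherwise. Then
\[
N_{t,\Lambda\varepsilon}(v_{i,\zeta})^2\le\rho_i(\zeta)E_i(\zeta),\qquad
E_i(\zeta):=\int|\xi|^2A_i^k\,|\widehat u(\zeta-\xi e_i,\xi)|^2\,d\xi.
\]
Translating $\zeta$ for fixed $\xi$, we see that $\int E_i\,d\zeta=\|u\|_*^2$. Since $4k\le4^k$, we also have
\[
\sum_i|q_i|\rho_i(\zeta)\le2\big(2+4k(5\Lambda^2)^k\max_ip_i\big)\le6.
\]
By the Cauchy--Schwarz inequality, the integrand in \eqref{e:tri} is at most $6\sum_i|q_i|E_i(\zeta)$. As $\sum|q_i|\le2$, we conclude that $\|\MM_qu\|_*^2\le36d\,\|u\|_*^2$.
\end{proof}

\section{Proof of Theorem \ref{t:smooth}}\label{s:smooth}

Let $\U,d,\Lambda,\delta,\theta_1$ be as in Section \ref{s:prelim}. Choose $\eta\in(0,1)$ so small that
\[
\vartheta:=\theta_1^{1-\eta}(6\sqrt d)^\eta<1,\qquad\text{and put}\qquad a=\frac\eta{\log(20\Lambda^2)}.
\]
These numbers depend only on $\tau$. Given $p$ and $r$, let $k$ be the largest integer with $(20\Lambda^2)^k\max p_i\le1$. Then $\eta k>a\log(1/\max p_i)-\eta>r+1$. In the rest of the proof, the constants $K_j$ may depend on all the data, but not on $n$, $q$ or the test function.

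\subsection{Regularity in the point and the parameter}
Let $|q_i|\le(1+\delta)p_i$ for all $i$. By the Poincar\'e inequality in $z$, the norm $\|\cdot\|_*$ dominates a multiple of the $H^k$-norm on $\mathcal D$. So Proposition \ref{p:key} and \eqref{e:sup} give
\[
\|\MM_q^nu\|_{H^k}\le K_1(6\sqrt d)^n\|u\|_{C^{k+1}},\qquad
\|\MM_q^nu\|_{L^2}\le K_1\theta_1^n\|u\|_{C^{k+1}}.
\]
By the interpolation inequality $\|\cdot\|_{H^{\eta k}}\le\|\cdot\|_{L^2}^{1-\eta}\|\cdot\|_{H^k}^\eta$,
\begin{equation}\label{e:decay}
\|\MM_q^nu\|_{H^{\eta k}(\C^m\times\C)}\le K_1\vartheta^n\|u\|_{C^{k+1}},\qquad u\in\mathcal D.
\end{equation}
Let $\chi(c)$ be smooth and supported in $B$, where $B$ is so small that one $\phi_q$ in Lemma \ref{l:series} serves for all $c\in B$. Then $\chi\psi_q\in\mathcal D$. By \eqref{e:decay}, the series $\sum_n\MM_q^n(\chi\psi_q)$ converges in $H^{\eta k}$, uniformly for complex $q$ near $p$. Its sum is holomorphic in $q$ and equals $\chi\cdot(T_q-\phi_q)$ for real $q$. Differentiating in $q$, we obtain the last assertion of the theorem.

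\subsection{Regularity for almost every parameter}
Let $\mathcal H$ be the closure in $H^{k+5}(\C)$ of the smooth functions supported in $X$, and let $(h_j)$ be an orthonormal basis of $\mathcal H$ consisting of such functions. The inclusion $\mathcal H\to H^{k+3}(\C)$ is Hilbert--Schmidt, and $H^{k+3}\subset C^{k+1}$. Hence $\sum_j\|h_j\|_{C^{k+1}}^2<\infty$. Let $dq$ be the Haar measure on the torus $\{|q_i|=(1+\delta)p_i\}$. Applying \eqref{e:decay} to $u=\chi(c)h_j(z)$, we get
\[
\int|\chi(c)|^2\bigg(\sum_{n\ge0}\vartheta^{-n}\int\sum_j\|M_q^nh_j\|_{H^{\eta k}(\C)}^2\,dq\bigg)dc<\infty.
\]
Since $B$ and $\chi$ are arbitrary, the expression in brackets is finite for almost every $c\in\Omega$. Fix such a $c$.

The sum over $j$ dominates the squared norm of $M_q^n:\mathcal H\to H^{\eta k}$, and $H^{\eta k}(\C)\subset C^r$ because $\eta k>r+1$. Moreover $M_q^n$ is a polynomial in $q$, and $p$ lies inside the polydisc bounded by the torus. By Cauchy's formula,
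\begin{equation}\label{e:Cr}
\|M_q^n\psi\|_{C^r}\le K_2\vartheta^{n/2}\|\psi\|_{C^{k+5}}
\end{equation}
for all $n$, all complex $q$ near $p$ and all smooth $\psi$ which vanish on $W$. Thus the series \eqref{e:series} converges in $C^r$, uniformly for complex $q$ near $p$. This proves (1).

To prove (2), let $\kappa\in C^\infty(\Chat)$ be equal to $1$ on $\overline W$ and supported in $F(G)$. Put $\phi_n=M^n\phi$. Since $G$ is normal on $F(G)$, the sequence $\kappa\phi_n$ is bounded in $C^{k+5}$. The functions $v_n=(1-\kappa)\phi_n$ vanish on $W$. Hence the functions
\[
w_n:=v_{n+1}-Mv_n=M(\kappa\phi_n)-\kappa\phi_{n+1}
\]
vanish on $W$ and are bounded in $C^{k+5}$. By \eqref{e:Cr}, the sequence $v_n=M^nv_0+\sum_{j<n}M^{n-1-j}w_j$ is bounded in $C^r$. So is $\phi_n=v_n+\kappa\phi_n$. \qed

\section{Proofs of Theorem \ref{t:upper} and Corollaries \ref{c:log} and \ref{c:dense}}\label{s:upper}

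\begin{proof}[Proof of Theorem \ref{t:upper}]
Suppose that $T\in C^\alpha(\Chat)$ with $\alpha>0$. Put $u=1-T$ if $L=\{\infty\}$, and $u=T$ otherwise. Then $u\ge0$ and $Mu=u$, so
\begin{equation}\label{e:pos}
u\ge p_w\,u\circ f_w\qquad\text{for every word }w.
\end{equation}
Let $E\subset\C$ be the compact set of points whose orbit is bounded for some $\omega\in I^\N$. Then $u=0$ outside $E$. Choose $y_1\ne y_2$ and $\gamma>0$ with $u(y_1),u(y_2)\ge\gamma$. By \eqref{e:pos}, all preimages of $y_1$ and $y_2$ under elements of $G$ lie in $E$.

Let $x\in E$ have maximal modulus, and choose $\omega$ such that $h_n=f_{\omega|n}$ satisfies $h_n(x)\in E$ for all $n$. Let $D_n=\deg h_n$. For each $n$ pick $y\in\{y_1,y_2\}$ with $|h_n(x)-y|\ge|y_1-y_2|/2$. Every root $b$ of $h_n-y$ satisfies $|b|\le|x|$, and therefore $\re\frac x{x-b}\ge\frac12$. Thus for $t>0$,
\[
\Big|\frac{h_n((1+t)x)-y}{h_n(x)-y}\Big|=\prod_b\Big|1+\frac{tx}{x-b}\Big|\ge\Big(1+\frac t2\Big)^{D_n}\ge\frac{tD_n}2.
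\]
On the other hand, consider a holomorphic function on a disc which omits $y_1$ and $y_2$ and maps the centre into $E$. By Schottky's theorem, it is bounded on the closed concentric disc of half the radius by a constant depending only on $y_1,y_2,E$. Taking $t=A/D_n$ with $A$ a large constant, we conclude that there is $z_n$ with $|z_n-x|<2A|x|/D_n$ and $h_n(z_n)\in\{y_1,y_2\}$. By \eqref{e:pos}, $u(z_n)\ge\gamma p_{\omega|n}$.

Since $u$ vanishes on $\{|z|>|x|\}$, its Taylor polynomial at $x$ is zero. Hence $u(z_n)=O(D_n^{-\alpha})$. It follows that the products $\prod_{j\le n}p_{\omega_j}(\deg f_{\omega_j})^\alpha$ are bounded, and so $p_i(\deg f_i)^\alpha\le1$ for some $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:log}]
Almost surely the empirical measures converge weakly to $\tau$ and their supports converge to $\supp\tau$. For large $m$ they therefore lie in $\U$. They also have at least two minimal sets, since the number of minimal sets is constant near a mean stable system \cite[Theorem 1.7]{S13}. Theorem \ref{t:upper} gives the upper bound. For the lower bound, condition on all coefficients except the constant terms, and apply Theorem \ref{t:smooth} with $r=\lfloor a\log m\rfloor-2$.
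\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dense}]
By \cite[Theorem 1.5]{S13} it suffices to approximate a mean stable polynomial system. Each of its neighbourhoods contains systems $\frac1m\sum_{i\le m}\delta_{g_i}$ with $g_i\in\Pol$ and $m$ arbitrarily large, repetitions being allowed. Theorem \ref{t:smooth} applies to almost every small translation of the $g_i$.
\end{proof}

\section{Proofs of Theorem \ref{t:exact} and Corollary \ref{c:indiv}}\label{s:exact}

We use wave front sets \cite[Chapter 8]{Ho} and the calculus of pseudodifferential operators with symbols in $S^\mu=S^\mu_{1,0}$ \cite[Section 18.1]{Ho}. This includes the sharp G\aa rding inequality: if $\sigma\in S^{2s+1}$ and $\sigma\ge0$ for $|\xi|\ge1$, then $\re\langle\Op(\sigma)v,v\rangle\ge-K\|v\|_{H^s}^2$, with $K$ uniform on bounded sets of symbols.

\subsection{The wave front set}
We first choose the trap for $G=G_{\lambda_0}$ so that it contains $P(G)$. Let $l$ be the number of components of $F(G)$ which meet $P(G)$. If $h\in G$ maps one of them into itself, then $h$ has an attracting cycle there, because $h$ is hyperbolic and $P(G)$ is compact and forward invariant. So every word of length $l$ strictly contracts the hyperbolic metric on these components. It therefore maps the closed hyperbolic $1$-neighbourhood of $P(G)$ into the open one. By Section \ref{s:prelim} this neighbourhood lies in a trap, which we add to $W$.

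We choose the coordinate so that $\infty$ lies in a minimal set. Let $W_\infty$ be the union of the components of $W$ in the corresponding closed class. We work in a small ball $B$ around $\lambda_0$, which we shrink as needed. Each $C\in\T$ is constant on $B\times W_\infty$.

There is a compact set $S\subset W$ which contains $f_i(\overline W)$ and the critical values of $f_i$, for all $i$ and all $\lambda\in B$. Let $X^+\subset\C\setminus S$ be a compact neighbourhood of $X$. Each $f_i$ is a covering over $\Chat\setminus S$, and the preimage of this set lies in $X$. Comparing hyperbolic metrics, we find $\gamma>0$ and $\Lambda_0>1$ such that
\begin{equation}\label{e:exp}
|f_w'(z)|\ge\gamma\Lambda_0^{n}\qquad\text{if }w\in I^n,\ f_w(z)\in X^+,\ \lambda\in B.
\end{equation}
In particular, $z\in J_\omega$ if and only if the orbit of $z$ along $\omega$ stays in $X$. Also, preimages of $X^+$ under long words lie close to $J(G_\lambda)$. By Koebe's distortion theorem, the limit in \eqref{e:pressure} is therefore uniform in $y\in X^+$. Since $\sup_yZ_n$ is submultiplicative, $\inf_yZ_n$ is supermultiplicative and $Z_n$ is continuous in $\lambda$, the function $s_*(\lambda)$ is continuous.

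If $w\in I^n$ and $f_w(z)\in X$, put
\[
a_w(\lambda,z)=\frac{\partial_\lambda f_w(z)}{f_w'(z)}=\sum_{j=1}^n\frac{(\partial_\lambda f_{w_j})(f_{w|j-1}(z))}{f_{w|j}'(z)}.
\]
By \eqref{e:exp} the terms decay at a uniform exponential rate. We identify $(\zeta,\xi)\in\C^N\times\C$ with the real covector $\re(\zeta\cdot d\lambda+\xi\,dz)$, and define the closed conic set
\[
\Gamma=\{(\lambda,z;\xi a_\omega(\lambda,z),\xi):\ \lambda\in B,\ \omega\in I^\N,\ z\in J_\omega,\ \xi\ne0\}.
\]
Let $\Gamma_w$ be the part of $\Gamma$ given by the sequences which begin with $w$. The chain rule gives
\[
a_{w\omega}(\lambda,z)=a_w(\lambda,z)+a_\omega(\lambda,f_w(z))/f_w'(z).
\]
This has two consequences. First, $\Gamma_w$ is the pull-back of $\Gamma$ under $(\lambda,z)\mapsto(\lambda,f_w(z))$, which is a local diffeomorphism over $B\times X^+$. We write $u\circ f_w$ for composition with this map. Second, by transversality, \emph{the sets $\Gamma_w$, $w\in I^n$, are pairwise disjoint.}

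\begin{lem}\label{l:WF}
For every $C\in\T$ we have $\WF(C)\subset\Gamma$ over $B\times\Chat$.
\end{lem}

\begin{proof}
Differentiating \eqref{e:series}, we write $C$ as a smooth function plus finitely many series $\sum_wb_w\,\psi\circ f_w$. Here $\psi(\lambda,z)$ is smooth and vanishes on $B\times W$, and $|b_w|\le K(n+1)^Kp_w$ for $w\in I^n$.

Fix a covector outside $\Gamma$. By compactness, there are a neighbourhood $O$ of its base point, a conic neighbourhood $V$ of its direction, and $n_0,\gamma_0>0$ such that
\begin{equation}\label{e:nonstat}
|\zeta-\xi a_w(\lambda,z)|\ge\gamma_0|(\zeta,\xi)|
\end{equation}
whenever $(\lambda,z)\in O$, $(\zeta,\xi)\in V$, $w\in I^n$, $n\ge n_0$ and $f_w(z)\in X$. The shorter words contribute a smooth function.

Let $\chi\in C_c^\infty(O)$. Using a partition of unity, we may assume that $\psi$ is supported in $B\times D$, where $D\subset X^+$ is a small disc. Then the Fourier transform of $\chi\cdot(\psi\circ f_w)$ is a constant times
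\[
\sum_\varphi\iint\chi(\lambda,\varphi)\,\psi(\lambda,y)\,|\partial_y\varphi|^2\,e^{-i\re(\zeta\cdot\lambda+\xi\varphi)}\,d\lambda\,dy,
\]
where $\varphi=\varphi(\lambda,y)$ runs over the inverse branches of $f_w$ on $B\times D$. These are holomorphic with values in $X$, so their derivatives are locally bounded, uniformly in $w$. The function $\log|\partial_y\varphi|$ is pluriharmonic and $O(n)$. Hence the $\lambda$-derivatives of order $j$ of $|\partial_y\varphi|^2$ are $O(n^j|\partial_y\varphi|^2)$. As $\partial_\lambda\varphi=-a_w$, inequality \eqref{e:nonstat} bounds the $\lambda$-gradient of the phase from below on the support of the integrand. After $j$ integrations by parts in $\lambda$, the sum is bounded on $V$ by
\[
K_j\,n^j\,|(\zeta,\xi)|^{-j}\,\operatorname{vol}\{(\lambda,z)\in B\times X:f_w(z)\in X\}.
\]
By Lemma \ref{l:unif}(2), the sum of these volumes over $w\in I^n$ with weights $p_w$ is $O(\theta^n)$. So the Fourier transform of $\chi C$ decays rapidly in $V$.
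\end{proof}

\subsection{An almost orthogonality identity}
Call a function $u$ \emph{admissible} if it is continuous, has compact support in $B\times\Chat$, vanishes on $B\times W_\infty$ and satisfies $\WF(u)\subset\Gamma$. The main examples are
\[
u_\n=\chi(\lambda)\,(C_\n-C_\n(\infty)),\qquad\chi\in C_c^\infty(B).
\]
If $u$ is admissible, then $u\circ f_w$ is admissible and has wave front set in $\Gamma_w$. Since $|\zeta|\le K|\xi|$ on $\Gamma$, an admissible $u$ belongs to $H^s$ if and only if $\int\|u(\lambda,\cdot)\|_{H^s}^2\,d\lambda<\infty$.

Let $s\ge0$ and $0<\nu\le1$. For $0<\epsilon\le1$ put
\[
g_\epsilon(t)=\Big(\frac t{1+\epsilon t}\Big)^\nu,\qquad b_\epsilon(\xi)=\beta(|\xi|)\,|\xi|^{2s}g_\epsilon(|\xi|),
\]
where $\beta\ge0$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Each $b_\epsilon$ lies in $S^{2s}$, and the family is bounded in $S^{2s+\nu}$. For $\ell\ge1$ we have
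\begin{equation}\label{e:g}
g_\epsilon(t)\le g_\epsilon(\ell t)\le\ell^\nu g_\epsilon(t).
\end{equation}
For a symbol $\sigma(\lambda,y,\xi)$, acting in the variable $y\in\C$ with $\lambda$ as a parameter, write
\[
Q[\sigma](u)=\int\re\langle\Op(\sigma)u(\lambda,\cdot),u(\lambda,\cdot)\rangle\,d\lambda.
\]
Note that $Q[b_\epsilon]^{1/2}$ is a seminorm. Fix a real $\kappa\in C_c^\infty(X^+)$ which equals $1$ near $X$.

\begin{lem}\label{l:orth}
Let $u\in H^s$ be admissible and let $n\ge0$. Then, uniformly in $\epsilon$,
\[
Q[b_\epsilon](M^nu)=Q[\kappa^2b_{\epsilon,n}](u)+O(1),\qquad
b_{\epsilon,n}(\lambda,y,\xi):=\sum_{w\in I^n}p_w^2\sum_{f_w(z)=y}\frac{b_\epsilon(|f_w'(z)|\xi)}{|f_w'(z)|^2}.
\]
\end{lem}

\begin{proof}
We expand $M^nu=\sum_wp_w\,u\circ f_w$. Let $u_1,u_2$ be two different terms. They have compact supports in $B\times\C$ and disjoint wave front sets. Cut both into pieces by a fine partition of unity. If the supports of two pieces are disjoint, their correlation function vanishes near $0$. If the supports meet, then in every direction one of the two Fourier transforms decays rapidly, so the correlation function is smooth. Hence
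\[
x\mapsto\iint u_1(\lambda,z-x)\,\overline{u_2(\lambda,z)}\,dz\,d\lambda
\]
is smooth near $x=0$. It is also continuous with compact support. The cross term of $u_1$ and $u_2$ in $Q[b_\epsilon]$ is the pairing of this function with the convolution kernel of $\Op(b_\epsilon)$. These kernels form a bounded set of distributions and are uniformly smooth away from $0$. So the cross terms are $O(1)$.

In a diagonal term we may replace $u$ by $\kappa u$, with error $O(1)$, since $(1-\kappa)u$ is smooth. For fixed $\lambda$ let $R_wv=(\kappa v)\circ f_w$. Locally, $R_w^*\Op(b_\epsilon)R_w$ is a sum over pairs of inverse branches of $f_w$. Distinct branches have disjoint images and contribute smoothing operators. By the change of variables formula \cite[Theorem 18.1.17]{Ho}, the remaining pairs give a pseudodifferential operator with symbol
\[
\kappa(y)^2\sum_{f_w(z)=y}|f_w'(z)|^{-2}\,b_\epsilon(|f_w'(z)|\xi),
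\]
up to a remainder which is bounded in $S^{2s+\nu-1}\subset S^{2s}$, uniformly in $\epsilon$ and $\lambda$. Since $u\in H^s$, the remainder contributes $O(1)$.
\end{proof}

From now on $n$ is so large that $|f_w'|\ge2$ in \eqref{e:exp}. Then $Z_n(s,y)$ is increasing in $s$.

\subsection{Regularity below the critical exponent}
We prove Theorem \ref{t:exact}(1). Let $0<s_1<s_*(\lambda_0)$. Choose $n$, and then $B$, so that $Z_n(s_1,y)\le\frac12$ on $B\times X^+$. We show by induction on $|\n|$ that $u_\n\in H^{s_1}$.

We have $u_{\mathbf 0}=M^nu_{\mathbf 0}$ for all $p$. Differentiating in $p$, we get $u_\n=M^nu_\n+F$, where $F$ is a linear combination of functions $u_{\n'}\circ f_w$ with $|\n'|<|\n|$. By the induction hypothesis, $F\in H^{s_1}$.

Suppose that $u_\n\in H^s$, where $0\le s<s_1$, and let $\nu=\min\{1,2(s_1-s)\}$. By \eqref{e:g}, for $|\xi|\ge1$,
\[
b_{\epsilon,n}\le Z_n(s+\nu/2,y)\,b_\epsilon\le\tfrac12b_\epsilon.
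\]
Lemma \ref{l:orth}, for $n$ and for $0$, and the sharp G\aa rding inequality give $Q[b_\epsilon](M^nu_\n)\le\frac12Q[b_\epsilon](u_\n)+O(1)$. As $Q[b_\epsilon](F)=O(1)$, we obtain
\[
Q[b_\epsilon](u_\n)^{1/2}\le2^{-1/2}Q[b_\epsilon](u_\n)^{1/2}+O(1).
\]
The left-hand side is finite for each $\epsilon$, so it is bounded. Letting $\epsilon\to0$ gives $u_\n\in H^{s+\nu/2}$. Starting from $s=0$, we reach $s_1$ in finitely many steps.

\subsection{Irregularity above the critical exponent}

\begin{lem}\label{l:notsmooth}
For no parameter $\lambda$ does $T$ belong to $C^\infty(\Chat)$.
\end{lem}

\begin{proof}
The function $T$ equals $1$ near $L$ and $0$ near another minimal set. If $T=1$ on an open set, then $T=1$ on all its images under $G$, and the set lies in $F(G)$ by Montel's theorem. So, given a small $\rho>0$, compactness yields $\gamma_1>0$ such that every disc of radius $\rho$ centred on $J(G)$ contains a point where $T\le1-\gamma_1$.

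Let $x$ be a boundary point of the interior of $\{T=1\}$. Since $T$ is locally constant on $F(G)$, we have $x\in J(G)$. As $J(G)=\bigcup_if_i^{-1}(J(G))$, there is $\omega$ with $x\in J_\omega$. Pull back the disc centred at $f_{\omega|j}(x)$ along the orbit. By \eqref{e:exp} and the inequality $1-T\ge p_w(1-T)\circ f_w$, we obtain a point within distance $O(\Lambda_0^{-j})$ of $x$ at which $1-T\ge\gamma_1(\min p_i)^j$. If $T$ were smooth, then $1-T$ would vanish to infinite order at $x$, a contradiction.
\end{proof}

\begin{lem}\label{l:above}
Suppose that $s\ge0$ and $Z_n(s,y)\ge1$ on $B\times X^+$. If $\chi\not\equiv0$, then $u_{\mathbf 0}\notin H^s$.
\end{lem}

\begin{proof}
Suppose that $u=u_{\mathbf 0}\in H^s$, and take $\nu=1$. Put
\[
e_\epsilon(\xi)=\beta(|\xi|)\,|\xi|^{2s}\big(g_\epsilon(2|\xi|)-g_\epsilon(|\xi|)\big)\ge0.
\]
These symbols are bounded in $S^{2s+1}$. For $|\xi|\ge1$ we have
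\[
b_{\epsilon,n}\ge Z_n(s,y)\,|\xi|^{2s}g_\epsilon(2|\xi|)\ge b_\epsilon+e_\epsilon.
\]
We apply Lemma \ref{l:orth} and the sharp G\aa rding inequality, and remove the factor $\kappa^2$ using that $(1-\kappa^2)u$ is smooth. Since $u=M^nu$, this gives
\[
Q[b_\epsilon](u)\ge Q[b_\epsilon](u)+Q[e_\epsilon](u)-O(1).
\]
So $Q[e_\epsilon](u)$ is bounded. As $e_\epsilon\to|\xi|^{2s+1}$ for $|\xi|\ge1$, Fatou's lemma gives $u\in H^{s+1/2}$. The hypothesis on $Z_n$ also holds for $s+1/2$, so by iteration $u$ is smooth. This contradicts Lemma \ref{l:notsmooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}(2) and (3)]
If $\sum p_i^2\deg f_i<1$, then $s_*>1$ by \eqref{e:Z1}, and (1) applies. Now let $s>s_*(\lambda_0)$, or let $s=1$ and $\sum p_i^2\deg f_i\ge1$. In both cases we can choose $n$ and $B$ so that $Z_n(s,y)\ge1$ on $B\times X^+$. We have $s>0$, since otherwise Lemma \ref{l:above} would give $u_{\mathbf 0}\notin L^2$.

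Write $C=R(\partial_p)T$, where $R\ne0$ is a polynomial in $m-1$ variables. The Leibniz rule turns $T=MT$ into the functional equations of \cite[Lemma 4.1]{JS}. We write them as
\[
R(\partial_p)T=\sum_{i\in I}\big((A_iR)(\partial_p)T\big)\circ f_i,\qquad
A_i=p_i+\partial_i\ \ (i<m),\quad A_m=p_m-\sum_{i<m}\partial_i,
\]
where $\partial_i$ differentiates $R$ in its $i$-th variable. Each $A_i$ is injective on polynomials. Iterating, we get
\begin{equation}\label{e:func}
R(\partial_p)T=\sum_{w\in I^j}\big((A_wR)(\partial_p)T\big)\circ f_w,\qquad A_w=A_{w_j}\cdots A_{w_1}.
\end{equation}
By Lemma \ref{l:WF}, the terms of this sum have pairwise disjoint wave front sets. So if the sum is locally $H^s$ on an open set, then so is each term.

Suppose that $C$ is of class $H^s$ on $B'\times D$, a neighbourhood of $(\lambda_0,z_0)$. The disc $D$ contains a repelling fixed point of some $h\in G_{\lambda_0}$ \cite[Theorem 3.1]{HM}. The exceptional points of $h$ lie in $S$, so some iterate $f_w$ of $h$ satisfies $f_w(D)\supset X^+$. Shrink $B'$ so that $f_w(D)\supset X$ for all $\lambda\in B'$. By \eqref{e:func}, the non-zero polynomial $A_wR$ belongs to the vector space
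\[
\mathcal V=\{R_1:\ R_1(\partial_p)T\in H^s_{\mathrm{loc}}(B'\times\Chat)\}.
\]
By \eqref{e:func} with $j=1$ and the surjectivity of $f_i$, the space $\mathcal V$ is invariant under every $A_i$. It is therefore invariant under every $\partial_i$. A non-zero space of polynomials which is closed under differentiation contains the constants. Hence $T\in H^s_{\mathrm{loc}}(B'\times\Chat)$, contrary to Lemma \ref{l:above}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:indiv}]
Statement (1) follows from Theorem \ref{t:exact}(1) and Fubini's theorem, applied to all rational $s$ and all $C_\n$.

For (2), fix $\n$, a rational $s$ and an integer $l$. Fix also a disc $D$ from a countable basis of $\Chat$, and a cut-off function $\chi_D$ which equals $1$ on $D$ and is supported in the doubled disc. Since $C_\n$ is continuous in $(\lambda,z)$, the set
\[
E=\{\lambda:\|\chi_DC_\n(\lambda,\cdot)\|_{H^s}\le l\}
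\]
is closed. Let $O$ be the open set of $\lambda$ for which $D$ meets $J(G_\lambda)$ and $s>s_*(\lambda)$. If $s=1$ and $\sum p_i^2\deg f_i\ge1$, we omit the second requirement. Suppose that $E\cap O$ contains a ball $B'$. By Lemma \ref{l:WF}, the function $C_\n$ is then locally $H^s$ on $B'\times D$ in the variables $(\lambda,z)$, contrary to Theorem \ref{t:exact}. So $E\cap O$ is nowhere dense. The parameters for which (2) fails lie in the union of these countably many sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGT} A. Avila, S. Gou\"ezel and M. Tsujii, \emph{Smoothness of solenoidal attractors}, Discrete Contin. Dyn. Syst. 15 (2006), 21--35.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{On the regularity of stationary measures}, Israel J. Math. 226 (2018), 1--14.

\bibitem{Bo} J. Bourgain, \emph{Finitely supported measures on $SL_2(\mathbb R)$ which are absolutely continuous at infinity}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050, Springer, 2012, 133--141.

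\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem{FS} J. E. Fornaess and N. Sibony, \emph{Random iterations of rational functions}, Ergodic Theory Dynam. Systems 11 (1991), 687--708.

\bibitem{HM} A. Hinkkanen and G. J. Martin, \emph{The dynamics of semigroups of rational functions I}, Proc. London Math. Soc. (3) 73 (1996), 358--384.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I, III}, Springer, 1983, 1985.

\bibitem{JS} J. Jaerisch and H. Sumi, \emph{Pointwise H\"older exponents of the complex analogues of the Takagi function in random complex dynamics}, Adv. Math. 313 (2017), 839--874.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. 102 (2000), 193--251.

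\bibitem{So} B. Solomyak, \emph{Measure and dimension for some fractal families}, Math. Proc. Cambridge Philos. Soc. 124 (1998), 531--546.

\bibitem{S05} H. Sumi, \emph{Dimensions of Julia sets of expanding rational semigroups}, Kodai Math. J. 28 (2005), 390--422.

\bibitem{S11} H. Sumi, \emph{Random complex dynamics and semigroups of holomorphic maps}, Proc. London Math. Soc. (3) 102 (2011), 50--112.

\bibitem{S13} H. Sumi, \emph{Cooperation principle, stability and bifurcation in random complex dynamics}, Adv. Math. 245 (2013), 137--181.

\bibitem{SU} H. Sumi and M. Urba\'nski, \emph{Transversality family of expanding rational semigroups}, Adv. Math. 234 (2013), 697--734.

\end{thebibliography}

\end{document}
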